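\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{problem}{Open Problem}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\Perr}{P_{\mathrm{err}}}
\newcommand{\cC}{\mathcal{C}}

\title{Exact error exponents for the multiple access channel with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two users share a discrete memoryless channel, observe its output, and use a
variable length code. The reliability function of this system has been known
only for special channels on which the available bounds happen to meet. Here it
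is determined in two regimes. When one user has rate zero, a single-letter
formula is obtained for every channel with positive transition probabilities and
every rate of the other user. Near the sum-rate boundary, the Burnashev exponent
of the fully cooperative channel is attained for a class of channels that has
nonempty interior and contains the additive noise channels. The main coding
scheme regards one user's decision to accept or reject as selecting a member of
a compound family, and lets the other user's data serve as training for that
family. For the noisy modulo-two adder, the reliability function is found
exactly on more than three quarters of the capacity region, and to within one
fifth of a bit on the rest. The general case remains open.
\end{abstract}

\section{Introduction}

The discrete memoryless MAC (multiple access channel) is the classical example
of a channel whose capacity region can be enlarged by feedback~\cite{GW}. Two
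users with independent messages choose inputs $x_1\in\mathcal X_1$ and
$x_2\in\mathcal X_2$. The receiver observes an output with distribution
$Q_{x_1x_2}$ on $\mathcal Y$, and both users see that output before the next
channel use. The capacity region $\cC$ has a single-letter inner
bound~\cite{CL} and a multi-letter description~\cite{Kramer}. Our subject is the
\emph{reliability function} $E(R_1,R_2)$, the best exponent of the error
probability with respect to the expected length of a variable length code.

For a single user the answer is due to Burnashev~\cite{Burnashev}. If the two
users could share their messages, the MAC would be a single-user channel with
input $x=(x_1,x_2)$. Its reliability function at rate $R<C$ would be
$B(1-R/C)$, where
\[
  C=\max_{P_{X_1X_2}} I(X_1,X_2;Y),\qquad B=\max_{x,x'}D(Q_x\|Q_{x'}).
\]
Yamamoto and Itoh~\cite{YI} attain this exponent with a message mode followed by
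a control mode, in which the transmitter accepts or rejects the receiver's
tentative decision.

On a MAC, a user can check only its own message. A wrong decision is of
\emph{type 1} or \emph{type 2} if only that user's message is wrong, and of
\emph{type 3} if both are. Suppose the users accept with inputs $X_1,X_2$ and
reject with inputs $X_1',X_2'$, and let $P$ be the joint distribution of these
four. The three types are then detected with exponents
\begin{equation}\label{eq:d}
\begin{gathered}
  d_1(P)=\EXP D(Q_{X_1X_2}\|Q_{X_1'X_2}),\qquad
  d_2(P)=\EXP D(Q_{X_1X_2}\|Q_{X_1X_2'}),\\
  d_3(P)=\EXP D(Q_{X_1X_2}\|Q_{X_1'X_2'}).
\end{gathered}
\end{equation}
Signals that expose one type may hide another. On a modulo-two adder, for
instance, two rejections cancel.

The best bounds that we know of are those of Heidari, Anastasopoulos and
Pradhan~\cite{HAP}. Their two-phase scheme gives
\begin{equation}\label{eq:D0}
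  E(R_1,R_2)\ge(1-\beta)D_0 \quad\text{for }(R_1,R_2)\in\beta\cC,
  \qquad D_0=\max_P\min_j d_j(P).
\end{equation}
They improve on this with a third phase, in which one user confirms while the
other sends data, and they prove upper bounds in terms of variable length
directed information. These bounds meet for certain additive channels and for
two parallel channels. Otherwise the problem is left open. It is open even for
the noisy modulo-two adder, where the bounds at the origin are $2B/3$ and $B$.

Our main scheme has some resemblance to that of Mahajan and Tatikonda~\cite{MT}, who
studied a single user on an unknown channel from a finite family. They keep a
separate exponent for each member of the family. They also \emph{re-train}
before the control mode, so that the errors of the two modes are independent,
and they let the outcome of the training select the control sequences.

A known MAC contains an unknown channel of this kind. Once the receiver has a
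tentative decision on the first message, user~1 is either accepting or
rejecting, so user~2 and the receiver face a family of two channels. A dedicated
training phase would cost time, and we use the codewords of user~2 in its place.
The second message is cut into short blocks, each block is tested afresh against
both members of the family, and the control sequence of user~2 is selected by
the point at which its blocks first went wrong. We prove the following.
\begin{enumerate}
\item For every channel with positive transition probabilities, $E(0,R)$ is the
  value $F(R)$ of a single-letter concave program (Theorem~\ref{thm:axis}). In
  particular $E(0,0)=D_0$.
\item Under a single-letter condition that holds on an open set of channels,
  $E(R_1,R_2)$ equals $B(1-(R_1+R_2)/C)$ near a face of the capacity region
  (Theorem~\ref{thm:high}). There the users lose nothing by being separate, even
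  if $D_0<B$.
\item For the noisy modulo-two adder, $E$ is determined on both axes and on at
  least $27/35$ of the capacity region. Elsewhere it is determined to within
  $4/21$ bit (Theorem~\ref{thm:xor}).
\end{enumerate}
These results fall short of a formula for all channels at all rate pairs.

Several ingredients are borrowed. The phase in which one user confirms and
the other sends data is from~\cite{HAP}. Accepting implicitly by sending more
data, and rejecting with a reserved signal, goes back to
Kudryashov~\cite{Kudryashov}, and was developed for unequal error protection
in~\cite{NGZC}. Section~\ref{sec:high} uses erasure decoding in the manner of
Forney~\cite{Forney} and the block Markov code of~\cite{CL}. Splitting an
arbitrary code at a stopping time of the posterior is the method
of~\cite{Burnashev,BNRT}. Our converse adds to it a competing message that is
sampled from the posterior at that time.

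\subsection*{Notation}

Logarithms are binary, and $\bar\alpha=1-\alpha$. All alphabets are finite and
all transition probabilities are positive, so that
\[
  L=\max_{x,x',y}\log\frac{Q_x(y)}{Q_{x'}(y)}
\]
is finite. Let $C_2=\max_{x_1}\max_{P_{X_2}}I(X_2;Y|X_1=x_1)$, define $C_1$
symmetrically, and assume that both are positive. The region $\cC$ is the closure
of the rate pairs achievable by fixed length feedback codes with vanishing
average error. We write \emph{whp} for ``with probability tending to one.''

\section{Variable length codes and error exponents}\label{sec:model}

\begin{definition}[Variable length code]
A code consists of message sizes $M_1,M_2\ge2$, encoders $f_{1,t},f_{2,t}$ for
$t\ge1$, a stopping time $\tau$ of the outputs with finite mean, and a decoder.
The messages $W=(W_1,W_2)$ are independent and uniform. User $j$ sends
$X_{jt}=f_{j,t}(W_j,Y^{t-1})$. The decoder forms $\hat W$ from $Y^\tau$, and
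$\Perr=\PR(\hat W\ne W)$.
\end{definition}

\begin{definition}[Reliability function]
A triple $(R_1,R_2,E)$ is \emph{achievable} if there is a sequence of codes with
$M_1,M_2,\EXP\tau\to\infty$, $\Perr\to0$, and
\[
  \liminf\frac{\log M_j}{\EXP\tau}\ge R_j\quad(j=1,2),\qquad
  \liminf\frac{-\log\Perr}{\EXP\tau}\ge E.
\]
The supremum of such $E$ is $E(R_1,R_2)$.
\end{definition}

A diagonal argument shows that the set of achievable triples is closed. As
in~\cite{HAP}, a user of rate zero still has a message, and it must be decoded as
reliably as the other one.

Let $P$ be a distribution of $(X_1,X_2,X_1',X_2')$, and let $Y$ be the channel
output for the input $(X_1,X_2)$. Besides~\eqref{eq:d} we need
\[
  J(P)=I(X_2;Y\mid X_1,X_1',X_2').
\]
Write $\bar Q(y|x_1,x_1',x_2')$ for the conditional distribution of $Y$ given
these three inputs. On triples of probability zero, let it be any row of $Q$.

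\begin{definition}[Design]\label{def:design}
A \emph{design} for a rate $R\in[0,C_2]$ consists of $\alpha\in[0,1]$ and three
distributions $P,P^0,P^1$ of $(X_1,X_2,X_1',X_2')$ such that
$\alpha J(P)\ge R$ and such that $P^0$ and $P^1$ have the same marginal on
$(X_1,X_2,X_1')$. Its five exponents are
\begin{align*}
  e_1&=\alpha d_1(P)+\bar\alpha d_1(P^0),\\
  e_2^0&=\alpha d_2(P)-R+\bar\alpha d_2(P^0), &
  e_2^1&=\bar\alpha d_2(P^1),\\
  e_3^0&=\alpha d_3(P)-R+\bar\alpha d_3(P^0), &
  e_3^1&=\alpha d_1(P)+\bar\alpha d_3(P^1).
\end{align*}
The maximum over designs of the smallest of these is denoted by $F(R)$.
\end{definition}

The maximum exists by compactness. In the variables
$\alpha P,\bar\alpha P^0,\bar\alpha P^1$, the exponents are affine and
$\alpha J(P)$ is concave, so this is a concave program. For $j=2,3$, we have
$d_j(P)\ge J(P)$, because $\bar Q$ minimizes the average divergence among output
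distributions that depend only on $(X_1,X_1',X_2')$. Hence $F\ge0$.

At $R=0$, the exponents $e_1,e_2^0,e_3^0$ are $d_1,d_2,d_3$ evaluated at
$\alpha P+\bar\alpha P^0$. Therefore $F(0)=D_0$, and this value is attained with
$\alpha=0$ and $P^0=P^1$.

\subsection*{Interpretation of a design}

User~2 sends data during a fraction $\alpha$ of the time, with distribution $P$.
The rest of the time is spent on control. The subscript of an exponent is the
type of the error. The superscript is $0$ if user~2 is decoded wrongly at the
start of its data, and $1$ if this happens at the end. The two cases may use
different reject signals, described by $P^0$ and $P^1$. The marginal constraint
reflects that user~1 cannot tell them apart.

\subsection*{The cooperative outer bound}

A code for the MAC is also a code for a single user with message $W$ and input
$(x_1,x_2)$. Burnashev's converse~\cite{Burnashev,BNRT} therefore gives the
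following.

\begin{proposition}\label{prop:coop}
If $R_1+R_2<C$, then $E(R_1,R_2)\le B\bigl(1-(R_1+R_2)/C\bigr)$.
\end{proposition}

\section{The coding scheme}\label{sec:scheme}

We describe one epoch of length at most $n$. It uses randomness shared by all
three terminals, which is removed in Section~\ref{sec:analysis}.

\subsection{Parameters of the coding scheme}

Fix $\beta\in(0,1)$, a pair $(S_1,S_2)$ in the interior of $\cC$, a rate
$R\in[0,C_2]$, and an optimal design for $R$. Fix a positive integer $K$ and a
small $\delta>0$. Put
\[
  m=\lfloor(1-\beta)\alpha n/K\rfloor,\quad
  m_c=\lfloor(1-\beta)\bar\alpha n\rfloor,\quad
  r=R/\alpha-2\delta>0,\quad
  P^\lambda=(1-\lambda)P^0+\lambda P^1.
\]
If $R=0$, we take $\alpha=0$, omit the $K$ blocks below, and keep only the index
$k=0$. The terminals share the following, all drawn independently.
\begin{enumerate}
\item \textbf{An initial code.} This is a fixed length feedback code of length
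  $\lfloor\beta n\rfloor$ and rates $(S_1,S_2)$, with vanishing average error.
  Each user applies a uniformly random cyclic shift to its message before
  encoding, so the error probability is the same for all message pairs.
\item \textbf{$K$ block codes.} For each block, sequences $x_1,x_1',x_2'$ of
  length $m$ are drawn i.i.d.\ from the marginal of $P$. Then
  $\lfloor2^{mr}\rfloor$ codewords are drawn independently, letter by letter,
  from $P(x_2|x_1,x_1',x_2')$.
\item \textbf{Control sequences.} Sequences $s_1,s_2,s_1'$ of length $m_c$ are
  drawn i.i.d.\ from the common marginal of $P^0$ and $P^1$. For
  $k=0,\dots,K$, a sequence $s_2^k$ is drawn letter by letter from
  $P^{k/K}(x_2'|x_1,x_2,x_1')$.
\end{enumerate}
The initial code carries $W_1$ and a part $W_{2,0}$ of the second message. The
remaining parts $W_{2,1},\dots,W_{2,K}$ are carried by the blocks.

\subsection{Operation of the coding scheme}

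Through the feedback, each user knows all tentative decisions. We call a user
\emph{alerted} once a tentative decision on some part of its own message is
wrong. An epoch has three phases.
\begin{enumerate}
\item \textbf{An initial phase.} The users run the initial code. The receiver
  makes tentative decisions on $W_1$ and $W_{2,0}$.
\item \textbf{A message and re-training phase} of $K$ blocks. In block $k$,
  user~1 sends $x_1'$ if it is alerted and $x_1$ otherwise. User~2 sends $x_2'$
  if it is alerted, and the codeword of $W_{2,k}$ otherwise. If exactly one
  codeword passes the test of Section~\ref{sec:tests}, it is the tentative
  decision on $W_{2,k}$. Otherwise the epoch is rejected and its remaining inputs
  are arbitrary.
\item \textbf{A control phase.} User~1 sends $s_1'$ if it is alerted and $s_1$
  otherwise. User~2 sends $s_2^k$ if $W_{2,k}$ was its first wrongly decoded
  part, and $s_2$ if it is not alerted. The receiver accepts all the tentative
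  decisions if the control test passes, and rejects the epoch otherwise.
\end{enumerate}

\subsection{Choice of tests}\label{sec:tests}

For two sequences $x,\tilde x$ of input pairs and the observed outputs $y$, let
\[
  \Lambda(x,\tilde x)=\sum_t\log\frac{Q_{x_t}(y_t)}{Q_{\tilde x_t}(y_t)}.
\]
A codeword $c$ \emph{passes} in its block if
\begin{align}
  \Lambda(x_1c,\,x_1'c)&\ge m(d_1(P)-\delta),\label{eq:t1}\\
  \Lambda(x_1c,\,x_1x_2')&\ge m(d_2(P)-\delta),\label{eq:t2}\\
  \Lambda(x_1c,\,x_1'x_2')&\ge m(d_3(P)-\delta),\label{eq:t3}\\
  \sum_t\log\frac{Q_{x_{1t}c_t}(y_t)}{\bar Q(y_t|x_{1t},x_{1t}',x_{2t}')}
    &\ge m(J(P)-\delta).\label{eq:t4}
\end{align}
The control test passes if
$\Lambda(s_1s_2,s_1's_2)\ge m_c(d_1(P^0)-\delta)$ and, for every $k$,
\[
  \Lambda(s_1s_2,s_1s_2^k)\ge m_c(d_2(P^{k/K})-\delta),\qquad
  \Lambda(s_1s_2,s_1's_2^k)\ge m_c(d_3(P^{k/K})-\delta).
\]

\subsection{Consequences of the choice of tests}

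\begin{lemma}\label{lem:clean}
Uniformly in the messages, whp all tentative decisions are correct and the epoch
is accepted.
\end{lemma}
\begin{proof}
The initial decisions are correct whp. While no user is alerted, the true
codeword passes whp by the law of large numbers, and so does the control test.
Given $x_1,x_1',x_2'$, a wrong codeword is independent of the outputs, so the
likelihood ratio in~\eqref{eq:t4} has mean one. By Markov's inequality, some
wrong codeword passes with probability at most
$2^{mr}2^{-m(J(P)-\delta)}\le2^{-m\delta}$. The number of blocks is fixed.
\end{proof}

\begin{lemma}\label{lem:tests}
Condition on the messages, the shared randomness, and the outputs before a given
block or before the control phase.
\begin{enumerate}
\item If only user~1 is alerted, the true codeword passes with probability at
  most $2^{-m(d_1(P)-\delta)}$. The control test passes with probability at most
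  $2^{-m_c(d_1(P^0)-\delta)}$.
\item Suppose user~2 was first alerted by part $k$. Let $j=3$ if user~1 is also
  alerted, and $j=2$ otherwise. In a later block, some codeword passes with
  probability at most $2^{-m(d_j(P)-R/\alpha)}$. The control test passes with
  probability at most $2^{-m_c(d_j(P^{k/K})-\delta)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\tilde x$ is sent, then $\EXP\,2^{\Lambda(x,\tilde x)}=1$, and hence
$\PR(\Lambda(x,\tilde x)\ge a)\le2^{-a}$. Apply this to the test whose second
argument is the input actually sent. For the blocks in part~2, take a union bound
over the codewords in~\eqref{eq:t2} or~\eqref{eq:t3}, and use
$r+\delta\le R/\alpha$.
\end{proof}

\section{Performance analysis}\label{sec:analysis}

\subsection{Expected length of communication}

\begin{lemma}\label{lem:repeat}
Suppose that, for every message pair, an epoch of length at most $n$ fails to
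deliver the correct pair with probability at most $\epsilon_n\to0$, and delivers
a wrong pair with probability at most $u_n$. Then there are deterministic
variable length codes with $\EXP\tau=n+o(n)$ and
$\Perr=O(\min\{u_n,\epsilon_n\})$.
\end{lemma}
\begin{proof}
Pad the epoch to length $n$, and repeat it with independent shared randomness
until it is accepted. The expected number of extra epochs is at most
$\epsilon_n/(1-\epsilon_n)$. The error probability is at most
$\min\{u_n,\epsilon_n\}/(1-\epsilon_n)$. By Markov's inequality, for some
realization of the randomness both quantities are at most three times these
bounds.
\end{proof}

The definition in~\cite{HAP} also asks for a polynomial bound on $\tau$. Stopping
after $n^2$ epochs meets it, at the cost of an additional error probability
$O(\epsilon_n^{n^2})$. Our converses do not need such a bound, so all results
hold under either definition.

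\subsection{Probability of error}

\begin{proposition}\label{prop:error}
For every message pair, an epoch delivers a wrong pair with probability at most
$2^{-(1-\beta)n(F(R)-\delta-B/K)+O(1)}$.
\end{proposition}
\begin{proof}
A wrong pair is delivered only if some user is alerted and the epoch is accepted.
We classify this event by whether user~1 is alerted, and by the first wrong part
$k$ of user~2, if there is one. This gives at most $2K+3$ cases. In each case the
conditional bounds of Lemma~\ref{lem:tests} multiply. We divide the resulting
exponent by $(1-\beta)n$, ignore rounding, and put $\lambda=k/K$.

If only user~1 is alerted, then the true codeword passes in every block and the
control test passes. The exponent is at least $e_1-\delta$.

If only user~2 is alerted, then some codeword passes in each of the blocks
$k+1,\dots,K$ and the control test passes. The exponent is at least
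\[
  (1-\lambda)(\alpha d_2(P)-R)+\bar\alpha d_2(P^\lambda)-\delta
  =(1-\lambda)e_2^0+\lambda e_2^1-\delta.
\]

If both are alerted, then in addition the true codeword passes in blocks
$1,\dots,k-1$, while user~1 is rejecting. We bound the probability for block $k$
by one. Since $d_1(P)\le B$, the exponent is at least
\[
  \lambda\alpha d_1(P)-\frac BK+(1-\lambda)(\alpha d_3(P)-R)
  +\bar\alpha d_3(P^\lambda)-\delta
  =(1-\lambda)e_3^0+\lambda e_3^1-\frac BK-\delta.
\]
All five exponents of the design are at least $F(R)$.
\end{proof}

\subsection{Error exponent}

\begin{proposition}\label{prop:inner}
For $0\le\beta<1$, $(S_1,S_2)\in\cC$ and $0\le R\le C_2$,
\[
  E\bigl(\beta S_1,\ \beta S_2+(1-\beta)R\bigr)\ge(1-\beta)F(R).
\]
\end{proposition}
\begin{proof}
The scheme has rates $\beta S_1$ and $\beta S_2+(1-\beta)(R-2\alpha\delta)$.
Combine Lemmas~\ref{lem:clean} and~\ref{lem:repeat} with
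Proposition~\ref{prop:error}, and let $\delta\to0$ and $K\to\infty$. The case
$\beta=0$ and the boundary points of $\cC$ follow because the set of achievable
triples is closed.
\end{proof}

\begin{remark}
This bound contains the three-phase bound of~\cite{HAP}. To see this, take
$P^0=P^1$, let $X_1,X_1'$ be constant and $X_2,X_2'$ be i.i.d.\ under $P$, and
put $R=\alpha J(P)$. The middle phase in~\cite{HAP} is credited with the
divergence between the two output distributions averaged over the input of
user~2. By convexity, this is at most $d_1(P)$ and at most $d_3(P)-J(P)$.
\end{remark}

\section{A matching outer bound}\label{sec:converse}

Fix a sequence of codes that achieves $(R_1,R,E)$ with $E>0$, and write
$N=\EXP\tau$. We shall extract from it a design for $R$ whose five exponents are
at least $E$.

\subsection{Some preliminary results}

Let $p_w(y^t)$ be the probability of the outputs $y^t$ under the message pair
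$w$. Define
\[
  \ell_t(w)=\log\frac{p_W(Y^t)}{p_w(Y^t)},\qquad
  \Phi=-\log\sum_{w\ne W}2^{-\ell_\tau(w)}.
\]
Thus $\Phi$ is the final posterior log-odds of the true pair.

\begin{lemma}\label{lem:odds}
Whp $\Phi\ge NE-o(N)$. Moreover, for every distribution $\mu$ on the pairs other
than $W$,
\begin{equation}\label{eq:gibbs}
  \Phi\le\sum_w\mu(w)\ell_\tau(w)-H(\mu).
\end{equation}
\end{lemma}
\begin{proof}
Let $q=\PR(\hat W\ne W\mid Y^\tau)$. By Markov's inequality, whp
$q\le N\Perr$, and $N\Perr\to0$. Also whp $\hat W=W$, in which case
$\Phi=\log((1-q)/q)$. This proves the first claim. The second is Jensen's
inequality.
\end{proof}

Call a sequence of random variables $Z$ \emph{almost nonnegative} if
$\EXP\max\{-Z,0\}=o(N)$. This property is preserved by finite sums and by
conditional expectations. Below, \emph{predictable} refers to the filtration
generated by the messages, all auxiliary randomness, and the outputs. The
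auxiliary randomness is independent of the messages and the channel noise.

\begin{lemma}\label{lem:mean}
\begin{enumerate}
\item If $Z$ is almost nonnegative and whp $Z\ge aN-o(N)$, then
  $\EXP Z\ge aN-o(N)$.
\item Let $\mathcal T\subseteq\{1,\dots,\tau\}$ be a predictable set of times,
  and let $q_t$ be a predictable mixture of rows of $Q$. Then
  $Z=\sum_{t\in\mathcal T}\log\bigl(Q_{X_{1t}X_{2t}}(Y_t)/q_t(Y_t)\bigr)$ is
  almost nonnegative, and its mean is
  $\EXP\sum_{t\in\mathcal T}D(Q_{X_{1t}X_{2t}}\|q_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~1 follows from $\EXP Z=\EXP\max\{Z,0\}-o(N)$. In part~2, the variable $Z$
differs from the nonnegative sum of divergences by a stopped martingale with
increments bounded by $2L$. That martingale has mean zero and second moment at
most $4L^2N$.
\end{proof}

\subsection{Choice of competing messages}

Let $W_1'=W_1+1\bmod M_1$. For user~2 we need an early and a late competitor. The
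early one, $W_2'$, is uniform and independent of everything else.

To define the late one, let $\pi_t(v)=\PR(W_2=v\mid W_1,Y^t)$ and
$\theta=N^{-2}$. For each message $v$ of user~2, let $\sigma(v)$ be the first
time $t\ge0$ with $\pi_t(v)\ge\theta$, or $\tau$ if that is earlier. Put
$\sigma=\sigma(W_2)$. At time $\sigma$, use auxiliary randomness to draw
$\tilde W_2$ from the conditional distribution of $W_2$ given
$(W_1,\sigma,Y^\sigma)$. By construction,
\begin{equation}\label{eq:copy}
  (W_1,\sigma,Y^\sigma,\tilde W_2)\ \text{ has the same distribution as }\
  (W_1,\sigma,Y^\sigma,W_2).
\end{equation}

\begin{lemma}\label{lem:late}
Whp $\pi_\sigma(W_2)\ge\theta$, $\tilde W_2\ne W_2$, and
$\ell_\sigma(W_1,\tilde W_2)\le L$.
\end{lemma}
\begin{proof}
If $\pi_\sigma(W_2)<\theta$, then $\sigma=\tau$. Since
\[
  \PR(\hat W_2=W_2,\ \pi_\tau(W_2)<\theta)
  =\EXP\bigl[\pi_\tau(\hat W_2)\IND\{\pi_\tau(\hat W_2)<\theta\}\bigr]\le\theta,
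\]
this event has probability at most $\Perr+\theta$. By~\eqref{eq:copy}, whp
$\pi_\sigma(\tilde W_2)\ge\theta$ as well.

The set $A_t=\{v:\sigma(v)=t\}$ is determined by $(W_1,Y^t)$, and it is empty if
$\tau<t$. Given $W_1$, $Y^t$ and $\sigma=t$, the messages $W_2$ and $\tilde W_2$
are independent, each with distribution $\pi_t$ conditioned on $A_t$. For
$t\ge1$ and $v\in A_t$ we have $\pi_t(v)\le2^L\pi_{t-1}(v)<2^L\theta$. Hence
\[
  \PR(\tilde W_2=W_2,\ \sigma=t)
  =\EXP\sum_{v\in A_t}\frac{\pi_t(v)^2}{\pi_t(A_t)}\le2^L\theta\,\PR(\tau\ge t).
\]
The time $t=0$ contributes at most $1/M_2$. Summing over $t$ gives
$\PR(\tilde W_2=W_2)\le1/M_2+2^L/N$, which tends to zero.

Finally,
$\ell_\sigma(W_1,\tilde W_2)=\log\bigl(\pi_\sigma(W_2)/\pi_\sigma(\tilde W_2)\bigr)$.
This is zero if $\sigma=0$. Otherwise the numerator is below $2^L\theta$, and
whp the denominator is at least $\theta$.
\end{proof}

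Let $X_{1t}',X_{2t}',\tilde X_{2t}$ be the inputs that the encoders would
produce from $W_1',W_2',\tilde W_2$ and the actual outputs $Y^{t-1}$. Put
$\alpha=\EXP\sigma/N$, and define three distributions by
\begin{align*}
  N\alpha P(z)&=\EXP\sum_{t\le\sigma}
    \IND\{(X_{1t},X_{2t},X_{1t}',X_{2t}')=z\},\\
  N\bar\alpha P^0(z)&=\EXP\sum_{\sigma<t\le\tau}
    \IND\{(X_{1t},X_{2t},X_{1t}',X_{2t}')=z\},\\
  N\bar\alpha P^1(z)&=\EXP\sum_{\sigma<t\le\tau}
    \IND\{(X_{1t},X_{2t},X_{1t}',\tilde X_{2t})=z\}.
\end{align*}
If $\alpha$ is $0$ or $1$, take the undetermined distributions to be uniform.
The distributions $P^0$ and $P^1$ satisfy the marginal constraint of
Definition~\ref{def:design}. Define the five exponents from these quantities as
in that definition.

\subsection{Rate and exponents of the extracted design}

\begin{lemma}\label{lem:rate}
$\alpha J(P)\ge R-o(1)$.
\end{lemma}
\begin{proof}
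Let $\bar Q$ be the conditional output distribution associated with $P$, and put
\[
  q(Y^t)=\prod_{s\le t}\bar Q(Y_s|X_{1s},X_{1s}',X_{2s}'),\qquad
  \bar p(Y^t)=\frac1{M_2}\sum_vp_{W_1,v}(Y^t).
\]
Given $(W_1,W_2')$, the outputs have distribution $\bar p$, and $q$ is another
distribution on output sequences. So $q(Y^t)/\bar p(Y^t)$ is a nonnegative
martingale of mean one. By the maximal inequality, whp it never exceeds $N$.
Together with Lemma~\ref{lem:late}, this shows that whp
\[
  Z:=\log\frac{p_W(Y^\sigma)}{q(Y^\sigma)}
  =\log\bigl(M_2\pi_\sigma(W_2)\bigr)-\log\frac{q(Y^\sigma)}{\bar p(Y^\sigma)}
  \ge\log M_2-3\log N.
\]
By Lemma~\ref{lem:mean}, $Z$ is almost nonnegative with mean $N\alpha J(P)$, and
the claim follows.
\end{proof}

\begin{lemma}\label{lem:five}
Each of $e_1,e_2^0,e_3^0,e_2^1,e_3^1$ is at least $E-o(1)$.
\end{lemma}
\begin{proof}
For each exponent we exhibit an almost nonnegative variable, bound it below in
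terms of $\Phi$, and compute its mean. Lemmas~\ref{lem:odds} and~\ref{lem:mean}
then give the claim.

First, $\ell_\tau(W_1',W_2)\ge\Phi$, and its mean is $Ne_1$.

Next, \eqref{eq:gibbs} with uniform distributions gives
\[
  \frac1{M_2-1}\sum_{v\ne W_2}\ell_\tau(W_1,v)\ge\Phi+\log(M_2-1),\qquad
  \frac1{M_2}\sum_v\ell_\tau(W_1',v)\ge\Phi+\log M_2.
\]
Since $\ell_\tau(W)=0$, the left sides have means
\[
  \frac{M_2}{M_2-1}\EXP\ell_\tau(W_1,W_2')=\frac{M_2}{M_2-1}N(e_2^0+R),
  \qquad \EXP\ell_\tau(W_1',W_2')=N(e_3^0+R).
\]
As $M_2\to\infty$ and $\log M_2\ge NR-o(N)$, this proves the claim for $e_2^0$
and $e_3^0$.

By Lemma~\ref{lem:late}, whp
$\ell_\tau(W_1,\tilde W_2)-\ell_\sigma(W_1,\tilde W_2)\ge\Phi-L$. The left side
is a sum over $\sigma<t\le\tau$, where $\tilde X_{2t}$ is predictable. Its mean
is $Ne_2^1$.

Finally, put
\[
  G(v)=\ell_\sigma(W_1',v)-\ell_\sigma(W_1,v)
      =\log\frac{p_{W_1,v}(Y^\sigma)}{p_{W_1',v}(Y^\sigma)}.
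\]
This is a function of $(W_1,\sigma,Y^\sigma,v)$. By~\eqref{eq:copy},
$G(\tilde W_2)$ has the same distribution as $G(W_2)=\ell_\sigma(W_1',W_2)$. It
is therefore almost nonnegative, with mean $N\alpha d_1(P)$. Whp
\[
  G(\tilde W_2)+\bigl[\ell_\tau(W_1',\tilde W_2)-\ell_\sigma(W_1',\tilde W_2)\bigr]
  =\ell_\tau(W_1',\tilde W_2)-\ell_\sigma(W_1,\tilde W_2)\ge\Phi-L.
\]
The bracket is almost nonnegative with mean $N\bar\alpha d_3(P^1)$, so the left
side has mean $Ne_3^1$.
\end{proof}

\subsection{Reliability function when one rate is zero}

\begin{theorem}\label{thm:axis}
For $0\le R\le C_2$,
\[
  E(0,R)=F(R).
\]
In particular, $E(0,0)=D_0$. More generally, if $\gamma_1=R_1/C_1<1$ and
$R_2\le(1-\gamma_1)C_2$, then
\begin{equation}\label{eq:sandwich}
  (1-\gamma_1)\,F\!\left(\frac{R_2}{1-\gamma_1}\right)\le E(R_1,R_2)\le F(R_2).
\end{equation}
The same statements hold with the users exchanged.
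\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{prop:inner} with $\beta=\gamma_1$ and
$(S_1,S_2)=(C_1,0)$. For the upper bound we may assume $E>0$, because $F\ge0$.
Pass to a subsequence along which $(\alpha,P,P^0,P^1)$ converges. By
Lemmas~\ref{lem:rate} and~\ref{lem:five}, the limit is a design for $R_2$ whose
five exponents are at least $E$.
\end{proof}

\section{Rates near the capacity boundary}\label{sec:high}

If the users learn each other's messages faster than the receiver learns both, a
test at the end of the message mode already excludes errors of types~1 and~2
with a positive exponent. The control mode can then be devoted to type~3, in
which both users are alerted and can act together.

Consider a pair of feedback encoders of fixed length $m$, with independent
uniform messages $V_1,V_2$. Its \emph{information triple} is
\[
  (I_1,I_2,I_3)=\frac1m\bigl(I(V_1;Y^m|V_2),\ I(V_2;Y^m|V_1),\
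  I(V_1,V_2;Y^m)\bigr).
\]

\begin{proposition}\label{prop:threshold}
Let $(I_1,I_2,I_3)$ be an information triple, let $0<\alpha<1$, and put
$R_3=R_1+R_2$. If $R_j<\alpha I_j$ for $j=1,2,3$, then for every $P$,
\[
  E(R_1,R_2)\ge\min_j\{\alpha I_j-R_j+\bar\alpha d_j(P)\}.
\]
\end{proposition}
\begin{proof}
The encoders define a memoryless MAC $p(y|v_1,v_2)$ with outputs in
$\mathcal Y^m$. Use it $\lfloor\alpha n/m\rfloor$ times, with
$M_j=\lceil n2^{nR_j}\rceil$ independent uniform codewords for user $j$. Choose
$\delta>0$ with $R_j<\alpha(I_j-\delta)$ for all $j$. A pair of codewords passes
if the three information densities
\[
  \sum\log\frac{p(y|v_1,v_2)}{p(y|v_2)},\qquad
  \sum\log\frac{p(y|v_1,v_2)}{p(y|v_1)},\qquad
  \sum\log\frac{p(y|v_1,v_2)}{p(y)}
\]
are at least $\alpha n(I_j-\delta)$, for $j=1,2,3$ respectively. The epoch is
rejected unless exactly one pair passes. That pair is the tentative decision.

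The true pair passes whp. For a wrong pair of type $j$, the $j$th likelihood
ratio has mean one. Hence some pair of type $j$ passes with probability at most
$2^{-n(\alpha(I_j-\delta)-R_j)+o(n)}$, which tends to zero.

Now run the control phase of Section~\ref{sec:scheme} with
$m_c=\lfloor\bar\alpha n\rfloor$, $P^0=P$, and only the index $k=0$. A correct
decision is accepted whp. A wrong decision of type $j$ is accepted with
conditional probability at most $2^{-m_c(d_j(P)-\delta)}$. Multiply the two
bounds, apply Lemma~\ref{lem:repeat}, and let $\delta\to0$.
\end{proof}

Let $U$ take finitely many values, and let $X_1$ and $X_2$ be conditionally
independent given $U$. Put
\begin{equation}\label{eq:a}
  a_1=I(X_1;Y|X_2,U),\qquad a_2=I(X_2;Y|X_1,U),\qquad a_3=I(X_1,X_2;Y).
\end{equation}

\begin{lemma}\label{lem:CL}
Suppose $a_1,a_2,a_3>0$ and $a_1+a_2>a_3$. For every $\eta>0$, some information
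triple satisfies $I_j\ge a_j-\eta$ for $j=1,2,3$.
\end{lemma}
\begin{proof}
Choose $0<r_j'\le r_j<a_j$ with $r_1'+r_2'<a_3$, so that $r_1$, $r_2$ and
$r_1'+r_2'$ are within $\eta/2$ of $a_1$, $a_2$ and $a_3$. We use the code of
Cover and Leung~\cite{CL} with $b$ blocks of length $l$. In each of the first
$b-1$ blocks, user $j$ has a fresh uniform index of rate $r_j$. The indices
before the first block and in the last block are fixed.

For each block and each value $v$ of the preceding index pair, draw an i.i.d.\
sequence $u(v)$. For each index $i$ of user $j$, draw $x_j(v,i)$ letter by letter
given $u(v)$. Each user sends the sequence determined by its current index and
its estimate of $v$. It then estimates the other user's index by joint
typicality. Since $r_j<a_j$, the packing lemma~\cite[Lemma~3.1]{EGK} shows that
whp all these estimates are correct as $l\to\infty$. We may therefore analyze the
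receiver as if both users knew $v$.

Split each index of user $j$ into two parts, the first of rate $r_j'$. A receiver
that is told all the second parts can decode the first parts backwards. Knowing
the indices of a block, it looks for the value of $v$ whose three sequences are
jointly typical with the outputs of that block. Wrong values of $v$ give
sequences independent of those outputs, and $r_1'+r_2'<a_3=I(U,X_1,X_2;Y)$. So
this also succeeds whp.

Fix codebooks for which all these error probabilities vanish, and let $V_j$
collect the indices of user $j$. By Fano's inequality, $I_1$, $I_2$ and $I_3$ are
at least $(1-1/b)$ times $r_1$, $r_2$ and $r_1'+r_2'$, respectively, up to
$o(1)$. Take $b$ and then $l$ large.
\end{proof}

\begin{theorem}\label{thm:high}
Suppose $a_3=C$ in~\eqref{eq:a}. If $\gamma=(R_1+R_2)/C$ lies in $(0,1)$ and
\begin{equation}\label{eq:slack}
  \gamma a_j-R_j\ge B(1-\gamma),\qquad j=1,2,
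\end{equation}
then $E(R_1,R_2)=B(1-\gamma)$.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:coop}. Condition~\eqref{eq:slack}
implies $a_1,a_2>0$ and $a_1+a_2>C$, so Lemma~\ref{lem:CL} applies. Let $P$ be a
point mass with $d_3(P)=B$, and fix $\alpha\in(\gamma,1)$. For small $\eta$, the
rate conditions of Proposition~\ref{prop:threshold} hold. Letting $\eta\to0$ and
then $\alpha\to\gamma$ gives
\[
  E(R_1,R_2)\ge\min\{\gamma a_1-R_1,\ \gamma a_2-R_2,\ B(1-\gamma)\}
  =B(1-\gamma).\qedhere
\]
\end{proof}

If $a_3=C$ and $a_1+a_2>C$, then~\eqref{eq:slack} holds near every point of the
segment $R_1+R_2=C$, $R_1<a_1$, $R_2<a_2$. For example, let $Y=X_1+X_2+Z$ on a
finite abelian group, with any nonuniform noise of full support. Uniform inputs
and a constant $U$ give $a_1=a_2=a_3=C$. The theorem then applies whenever
$\min\{R_1,R_2\}\ge B(1-\gamma)$.

\begin{remark}
The channels that admit $a_3=C$ and $a_1+a_2>C$ include an open set. Start from
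$Y=(X_1\oplus Z_1,X_2\oplus Z_2)$, where the noise bits are dependent and their
joint distribution has full support and no vanishing Fourier coefficient. The
rows of $Q$ are linearly independent, so only the uniform input achieves $C$.
With constant $U$ we get $a_1+a_2-C=I(Z_1;Z_2)>0$. For a nearby channel, an
optimal input is a mixture of the uniform distribution, with weight near one, and
some other distribution. Let $U$ be a dummy symbol on the first component and
$(X_1,X_2)$ on the second. The strict inequality persists by continuity.
\end{remark}

\section{An example}\label{sec:example}

Let $Y=X_1\oplus X_2\oplus Z$, where all symbols are bits and
$\PR(Z=1)=p\in(0,1/2)$. With $h$ the binary entropy function,
\[
  C=C_1=C_2=1-h(p),\qquad L=\log\frac{1-p}p,\qquad B=(1-2p)L,
\]
and $\cC$ is the triangle $R_1+R_2\le C$. With $\epsilon=1-2p$, we have
\[
  C\ln2=\sum_{k\ge1}\frac{\epsilon^{2k}}{2k(2k-1)},\qquad
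  B\ln2=\sum_{k\ge1}\frac{2\epsilon^{2k}}{2k-1},
\]
so $B\ge4C$. Put $\Delta_j=X_j\oplus X_j'$. Then $d_1,d_2,d_3$ are $B$ times the
probabilities that $\Delta_1$, $\Delta_2$ and $\Delta_1\oplus\Delta_2$ equal one.
At most two of these three bits equal one, so $d_1+d_2+d_3\le2B$.

\begin{proposition}\label{prop:xorF}
For this channel, $F(R)=\min\bigl\{B(1-R/C),\ \tfrac23(B-R)\bigr\}$.
\end{proposition}
\begin{proof}
Every design has $\alpha\ge R/C$, so $e_2^1\le B(1-R/C)$. It also has
$e_1+e_2^0+e_3^0\le2B-2R$. This proves the upper bound.

Denote the claimed value by $Bf$, and take $\alpha=R/C$. Then $f\le\bar\alpha$
and $f\le2/3$. Under $P$, let $X_1=0$, $X_1'=1$, $X_2'=0$, and let $X_2$ be
uniform. This gives $J=C$, $d_1=B$ and $d_2=d_3=B/2$.

We specify the control distributions by the masses of $\bar\alpha P^0$ and
$\bar\alpha P^1$. Let $X_1=X_2=0$, and give $X_1'=1$ the mass
$s=\max\{f-\alpha,0\}$. Where $X_1'=0$, put $X_2'=1$. Where $X_1'=1$, let $X_2'$
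be uniform under $P^0$. Under $P^1$, give $(X_1',X_2')=(1,1)$ the mass
$u=\max\{f-\bar\alpha+s,0\}$, which is at most $s$. Then
\[
  e_1=B(\alpha+s),\quad e_2^1=B(\bar\alpha-s+u),\quad e_3^1=B(1-u),\quad
  e_2^0=e_3^0=B\Bigl(1-\frac{\alpha+s}2\Bigr)-R.
\]
The first two are at least $Bf$ by the choice of $s$ and $u$. If $u>0$, then
$s>0$ and $u=2f-1$, so $1-u\ge f$ because $f\le2/3$. If $s>0$, then
$e_2^0=B(1-f/2)-R\ge Bf$ because $Bf\le\frac23(B-R)$. If $s=0$, then
$e_2^0\ge B\bar\alpha\ge Bf$ because $R=\alpha C\le\alpha B/2$.
\end{proof}

\begin{theorem}\label{thm:xor}
Let $\gamma_j=R_j/C$. Suppose $\gamma_1\le\gamma_2$ and
$\gamma=\gamma_1+\gamma_2<1$, and put
$A=\frac23\bigl(B(1-\gamma_1)-R_2\bigr)$. Then
\[
  \min\{B(1-\gamma),\,A\}\le E(R_1,R_2)\le
  \min\bigl\{B(1-\gamma),\,A+\tfrac23\gamma_1\log(2-2p)\bigr\}.
\]
The two bounds coincide if $\gamma_1=0$ or if $\gamma_1+\kappa\gamma_2\ge1$,
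where $\kappa=3-2C/B$.
\end{theorem}
\begin{proof}
The lower bound, and the case $\gamma_1=0$, follow from~\eqref{eq:sandwich} and
Proposition~\ref{prop:xorF}. The inequality $A\ge B(1-\gamma)$ is equivalent to
$\gamma_1+\kappa\gamma_2\ge1$. In view of Proposition~\ref{prop:coop}, it remains
to prove the second upper bound for $\gamma_1>0$.

Take codes that achieve an exponent $E>0$, and use the notation $N$, $\ell_t$ and
$\Phi$ of Section~\ref{sec:converse}. Fix $\delta\in(0,\gamma_1)$. Put
$T=\lfloor(\gamma_1-\delta)N\rfloor$ and, in this proof only,
$\sigma=\min\{T,\tau\}$. Define
\[
  \Phi_1=-\log\sum_{v\ne W_1}2^{-\ell_\sigma(v,W_2)},\qquad
  \Phi_2=-\log\sum_{v\ne W_2}2^{-\ell_\sigma(W_1,v)}.
\]

By the law of large numbers for the noise, whp
$2^\sigma p_W(Y^\sigma)\le2^{CT+o(N)}$. By the maximal inequality, as in
Lemma~\ref{lem:rate}, whp $M_1^{-1}\sum_vp_{v,W_2}(Y^\sigma)\ge2^{-\sigma}/N$.
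So the posterior probability of $W_1$ given $(W_2,Y^\sigma)$ is whp at most
$2^{CT-NR_1+o(N)}$, which tends to zero. The same argument applies to user~2.
Hence whp
\begin{equation}\label{eq:phij}
  \Phi_j\le CT-NR_j+o(N),\qquad j=1,2.
\end{equation}
If $\sigma=\tau$, then $\Phi\le\Phi_1$. Since whp $\Phi>0>\Phi_1$, it follows
that whp $\tau>T$. Thus $\EXP\sigma=T-o(N)$.

Draw $V_1\ne W_1$ and $V_2\ne W_2$ independently, with probabilities proportional
to the terms of the sums that define $\Phi_1$ and $\Phi_2$. Let $H_1,H_2$ be the
entropies of these two distributions, and let $\langle\cdot\rangle$ denote the
average over $V_1,V_2$. Write $\ell^1_t,\ell^2_t,\ell^3_t$ for $\ell_t$ at
$(V_1,W_2)$, $(W_1,V_2)$ and $(V_1,V_2)$. Then
$\langle\ell^j_\sigma\rangle-H_j=\Phi_j$ for $j=1,2$. Three applications
of~\eqref{eq:gibbs} give
\[
  3\Phi\le\langle\ell^1_\tau+\ell^2_\tau+\ell^3_\tau\rangle-2H_1-2H_2.
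\]

Let $\Delta_{jt}$ indicate that $V_j$ and $W_j$ produce different inputs at time
$t$. The increments of $\ell^1,\ell^2,\ell^3$ at time $t$ are $L(1-2Z_t)$ times
\[
  \Delta_{1t},\qquad\Delta_{2t},\qquad
  \Delta_{1t}+\Delta_{2t}-2\Delta_{1t}\Delta_{2t}.
\]
Therefore $\ell^3_\sigma\le\ell^1_\sigma+\ell^2_\sigma+2L\sum_{t\le\sigma}Z_t$,
and
\[
  3\Phi\le2\Phi_1+2\Phi_2+2L\sum_{t\le\sigma}Z_t+\Psi,\qquad
  \Psi=\sum_{j=1}^3\langle\ell^j_\tau-\ell^j_\sigma\rangle.
\]
By Lemma~\ref{lem:mean} and the inequality $d_1+d_2+d_3\le2B$, the variable
$\Psi$ is almost nonnegative and $\EXP\Psi\le2B(N-\EXP\sigma)$. By
Lemma~\ref{lem:odds} and~\eqref{eq:phij}, whp
\[
  \Psi\ge3NE+2N(R_1+R_2)-4CT-2pLT-o(N).
\]
Apply Lemma~\ref{lem:mean}, divide by $N$, and let $\delta\to0$. This gives
\[
  3E\le2B(1-\gamma_1)-2R_2+2\gamma_1(C+pL).
\]
Finally, $C+pL=\log(2-2p)$.
\end{proof}

Since $B\ge4C$, we have $\kappa\ge5/2$. The pairs that the theorem leaves
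undetermined satisfy both $\gamma_1+\kappa\gamma_2<1$ and
$\kappa\gamma_1+\gamma_2<1$. They occupy a fraction
$2/(\kappa(\kappa+1))\le8/35$ of the capacity region. At these pairs the smaller
of $\gamma_1,\gamma_2$ is below $1/(1+\kappa)\le2/7$, so the two bounds differ by
less than $4/21$ bit, for every $p$.

By comparison, the two-phase bounds of~\cite{HAP} are $\frac23B(1-\gamma)$ and
$B(1-\gamma)$, and their difference is unbounded as $p\to0$. The lower one is now
seen to be exact at the origin, and the upper one at high rates. On each axis,
the reliability function consists of two line segments with different slopes.

\section{Conclusion}\label{sec:conclusion}

The cost of having two separate transmitters depends on the rates. At the origin
it is exactly $B-D_0$, because nothing tells one user that the other is
rejecting. At positive rates, the data itself can serve as re-training. It
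exposes a rejection by the other user at no cost in time, and the exponent that
it collects adds to that of the control mode. When one rate is zero, this
mechanism is optimal for every channel with positive transition probabilities.
Under the condition of Theorem~\ref{thm:high}, the cost of separation vanishes
near the boundary of the capacity region.

We have not determined the reliability function at general pairs of positive
rates. The simplest remaining case is the following.

\begin{problem}
For the channel of Section~\ref{sec:example}, find $E(R_1,R_2)$ when
$0<\gamma_1\le\gamma_2$ and $\gamma_1+\kappa\gamma_2<1$.
\end{problem}

In that example, our scheme completes the first message before it starts the
second. The outer bound also allows the users to transmit at the same time, so
that each learns the other's message before the receiver knows either. We do not
know whether this improves the exponent at low rates.

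\end{document}
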